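\documentclass[11pt,oneside,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\def\hv{{\mathbf h}}
\def\gv{{\mathbf g}}
\def\sv{{\mathbf s}}
\def\xv{{\mathbf x}}
\def\Xv{{\mathbf X}}
\def\Yv{{\mathbf Y}}
\def\Cc{{\mathcal C}}
\def\Gc{{\mathcal G}}
\def\Mc{{\mathcal M}}
\def\Pc{{\mathcal P}}
\def\E{{\mathbb E}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemmaA1}{Lemma A.1}

\title{A First-Moment Proof of the Coding Theorem for Secure Hybrid-ARQ over Gaussian Block-Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the coding theorem of Tang, Liu, Spasojevi\'c and Poor for secure hybrid ARQ (HARQ). The theorem says that one Wyner code is reliable and secure for every channel pair in the \emph{secure channel set} of a Gaussian block-fading wire-tap channel. First, the gains are rounded to a finite set that does not depend on the block length. Next, a code is chosen at which one nonnegative functional is at most its ensemble mean. This functional bounds both the error probability and the information leakage, and its mean is controlled by the law of large numbers alone. The proof applies to every input distribution of finite power and is uniform over the secure channel set, boundary included. The one exception is a code with no secrecy gap, where an example shows that the boundary must be left out. Finally, the coding results for HARQ protocols are deduced, and their asymptotic secrecy throughput is obtained from Wald's identity.
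\end{abstract}

\section{Introduction}

A HARQ transmitter sends a codeword one block at a time and stops when the receiver acknowledges it. The code is fixed before the fading gains are drawn, so it has to work for many channels at once. Caire and Tuninetti \cite{CT} analyzed such protocols in terms of the mutual information that the receiver accumulates.

An eavesdropper accumulates information too. For a known channel, Wyner \cite{Wyner} and Csisz\'ar and K\"orner \cite{CK} showed that a message can be hidden by assigning it a bin of codewords and sending one of them at random. Tang, Liu, Spasojevi\'c and Poor \cite{TLSP} brought this idea to HARQ. Their main theorem states that a single such code works whenever the receiver's mutual information is at least the total code rate and the eavesdropper's is at most the rate of a bin. Their proof quantizes the input and output, analyzes two typical-set decoders, averages over channel pairs, and finishes with Fano's inequality and a degradation argument. As written, the averaging leaves an exceptional set of channel pairs, and the degradation argument does not reach equality in the receiver's condition. Tomasin and Laurenti \cite{TL} use the same averaging for a more general scheme. Le~Treust, Szczecinski and Labeau \cite{LSL} give a multilevel generalization, stated with a margin in the receiver's condition.

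The theorem is also a statement about a compound wire-tap channel \cite{LKPS} with a continuum of states. The usual treatment of a continuum, due to Blackwell, Breiman and Thomasian \cite{BBT}, approximates each channel by one from a finite net. He and Yener \cite{HY} and Schaefer and Loyka \cite{SL} carry this out for Gaussian wire-tap channels. Liu and Li \cite{LL} give a one-shot treatment based on covering and the Poisson matching lemma. Because whole blocks are approximated, the net grows with the block length. One then needs an estimate of the approximation error, and random coding bounds that decay fast enough to offset the size of the net.

In this paper, we prove the theorem of \cite{TLSP} from first moments. We round the receiver's gains down and the eavesdropper's gains up, which can only hurt the legitimate users. There is thus no approximation error to estimate, and one finite set of gains serves for all block lengths. On that set we need two facts: the information density of the transmitted word obeys the law of large numbers, and every other word has mean likelihood ratio one. A single functional records both facts, and reliability and secrecy each follow from it in a few lines. The proof uses no typical sets, signal quantization, exponential moment bounds, Fano inequality, or earlier coding theorem.

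The individual tools have known sources. Finite sets of degraded channels are used for universal coding by Hassani and Urbanke \cite{HU}, and degradation already appears in the last step of \cite{TLSP}. Our error estimate is a form of Shannon's threshold bound \cite{Shannon}. Our leakage estimate is a variant of the resolvability bounds of Hayashi \cite{Hayashi} and Hou and Kramer \cite{HK}, which rest on the same mean-one identity. Taking the bin rate slightly below the eavesdropper's mutual information goes back to \cite{Wyner}. The contribution here is the arrangement that lets first moments handle the whole secure channel set.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:set} states the coding theorem. Section~\ref{sec:harq} applies it to two HARQ protocols, whose limiting throughput is found in Section~\ref{sec:limit}. Section~\ref{sec:end} concludes. The complete proof of the coding theorem is Appendix~\ref{app:main}, and the other appendices prove the supplementary results.

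\section{System Model and Preliminaries}\label{sec:model}

\subsection{System Model}

A codeword has $M$ blocks of $N$ real symbols. During block $i$, the receiver and the eavesdropper observe
\begin{equation}
y(t)=\sqrt{h_i}\,x(t)+v(t)\qquad\text{and}\qquad z(t)=\sqrt{g_i}\,x(t)+u(t),
\end{equation}
where the noise samples are independent standard Gaussians. The receiver knows $\hv=(h_1,\dots,h_M)$, the eavesdropper knows $\gv=(g_1,\dots,g_M)$, and the transmitter knows neither. We fix an arbitrary input distribution $p$ with $\E X^2\le\bar P$, where $0<\bar P<\infty$. Logarithms are to base $2$, and vector inequalities are componentwise.

\subsection{Wyner Codes}

A code in $\Cc(R_0,R_s,n)$ is an array of words $\xv(w,v)$ of length $n$, with symbols in the support of $p$. It has $2^{\lceil nR_s\rceil}$ bins, indexed by the message $w$, and each bin has $2^{\lceil n(R_0-R_s)\rceil}$ entries. The encoder sends a uniformly chosen entry of bin $W$. The message $W$ may have any given prior. The difference $R_0-R_s$ is called the \emph{secrecy gap}.

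Let $P_e(\hv)$ be the least probability of error in decoding $W$ at the receiver. Let
\[
\Lambda(\gv)=I(W;Z^n\mid\gv)=H(W)-H(W\mid Z^n,\gv)
\]
be the leakage. As in \cite{TLSP}, a sequence of codes is \emph{good} for $(\hv,\gv)$ if $P_e(\hv)\to0$ and $\Lambda(\gv)/n\to0$.

\subsection{Ordering of the Channels}\label{sec:order}

Let $J(s)$ be the mutual information between $X\sim p$ and its observation $\sqrt s\,X+U$ at gain $s$, where $U$ is standard Gaussian. We let gain $\infty$ mean that $X$ is observed exactly, and we write $J(\sv)=\sum_{i=1}^M J(s_i)$. Gaussian noise enters the proof only through two facts.

\emph{Monotonicity.} An observation at a lower gain can be simulated from one at a higher gain by scaling it and adding noise. Hence $J$ is nondecreasing and, for every code,
\begin{equation}\label{eq:mono}
P_e(\hv)\le P_e(\hv')\ \text{ if }\hv'\le\hv,\qquad
\Lambda(\gv)\le\Lambda(\gv')\ \text{ if }\gv\le\gv'.
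\end{equation}

\emph{Continuity.} The map $J:[0,\infty]\to[0,\infty]$ is continuous, and it is finite at finite gains. Indeed, maximal-ratio combining makes two observations at gains $s$ and $t$ equivalent to one at gain $s+t$. Therefore
\[
0\le J(s+t)-J(s)\le J(t)\le\tfrac12\log(1+t\bar P).
\]
As $s\to\infty$, the pair $(X,X+U/\sqrt s)$ converges in law to $(X,X)$. Relative entropy is jointly lower semicontinuous under weak convergence \cite{Posner}, so $J(\infty)\le\lim_{s\to\infty}J(s)$. Monotonicity gives equality.

\section{Secure Channel Set}\label{sec:set}

The following is Theorem~1 of \cite{TLSP}, with the convergence made uniform.

\begin{theorem}\label{thm:main}
Let $0\le R_s<R_0$, and let $\Pc$ be the set of channel pairs $(\hv,\gv)$ with
\begin{align}
J(\hv)&\ge MR_0,\label{eq:bob}\\
J(\gv)&\le M(R_0-R_s).\label{eq:eve}
\end{align}
There is a sequence of codes in $\Cc(R_0,R_s,MN)$ that is good for every pair in $\Pc$. Moreover, as $N\to\infty$, $P_e(\hv)\to0$ uniformly over \eqref{eq:bob} and $\Lambda(\gv)/(MN)\to0$ uniformly over \eqref{eq:eve}.
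\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

Two supplements are proved in Appendix~\ref{app:supp}. The first concerns power. The proof in \cite{TLSP} constrains only the ensemble, but the selected code can itself be made to have average power at most $\bar P$ in every block. If $\E X^4<\infty$, as for Gaussian inputs and finite constellations, this can be achieved at every instant. When $\E X^2=\bar P$, the symbols are scaled for this purpose by a factor that tends to one.

The second concerns the degenerate case $R_s=R_0$, in which the eavesdropper must receive nothing. There is then a code sequence good for all pairs of $\Pc$ with strict inequality in \eqref{eq:bob}. Equality cannot be allowed in general, since the statement would be false for binary inputs.

\section{Secure HARQ with Wyner Codes}\label{sec:harq}

We now recover Theorem~2 and Corollary~1 of \cite{TLSP} by the reductions used there. We take $R_s<R_0$; the case $R_s=R_0$ carries over with the same proviso as above.

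\subsection{Incremental Redundancy}

The incremental redundancy (INR) protocol sends successive blocks of a mother code. The first $m$ blocks form a code $C_m\in\Cc(MR_0/m,MR_s/m,mN)$.

\begin{theorem}
The mother codes can be chosen so that, for each $m\le M$, the codes $C_m$ are good whenever
\[
\sum_{i=1}^mJ(h_i)\ge MR_0\qquad\text{and}\qquad\sum_{i=1}^mJ(g_i)\le M(R_0-R_s).
\]
\end{theorem}
\begin{IEEEproof}
Use the codes of Theorem~\ref{thm:main} with $h_i=g_i=0$ for $i>m$. Dividing the leakage by $mN$ instead of $MN$ costs a factor of at most $M$.
\end{IEEEproof}

\subsection{Repetition Time Diversity}

The repetition time diversity (RTD) protocol sends the same word in every block.

\begin{corollary}
There are codes in $\Cc(MR_0,MR_s,N)$ whose $m$-fold repetitions are good, for each $m\le M$, whenever $J(h_1+\dots+h_m)\ge MR_0$ and $J(g_1+\dots+g_m)\le M(R_0-R_s)$.
\end{corollary}
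\begin{IEEEproof}
Maximal-ratio combining gives a sufficient statistic and adds the gains. Apply Theorem~\ref{thm:main} with one block.
\end{IEEEproof}

\section{Asymptotic Analysis}\label{sec:limit}

Let the input be Gaussian with variance $\bar P$. Let the signal-to-noise ratios $\lambda_i=h_i\bar P$ and $\nu_i=g_i\bar P$ form two independent i.i.d.\ sequences with finite means. Put $a=\frac12\E\log(1+\lambda_1)$ and $b=\frac12\E\log(1+\nu_1)$, and suppose that $a>b$. After $m$ blocks the receiver has accumulated
\[
\tfrac12\sum_{i\le m}\log(1+\lambda_i)\quad\text{(INR)}\qquad\text{or}\qquad
\tfrac12\log\Bigl(1+\sum_{i\le m}\lambda_i\Bigr)\quad\text{(RTD)},
\]
and the eavesdropper has the same expression in the $\nu_i$.

Let $\tau$ be the first time the receiver's total reaches $MR_0$. A session lasts $\Mc=\min\{\tau,M\}$ blocks. The connection outage probability is $P_{\rm co}=\Pr\{\tau>M\}$. The secrecy outage probability $P_{\rm so}$ is the probability that the eavesdropper's total at time $\Mc$ exceeds $M(R_0-R_s)$. The secrecy throughput is
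\[
\eta=MR_s(1-P_{\rm co})/\E\Mc .
\]
Theorem~3 of \cite{TLSP} gives its limit, and that result also has a short proof.

\begin{theorem}\label{thm:limit}
Fix $0<\xi_s<1$ and $0<\xi_e\le1$. Let $M\to\infty$, with rates such that $MR_s\to\infty$ and eventually $P_{\rm so}\le\xi_s$ and $P_{\rm co}\le\xi_e$. For RTD, $\eta\to0$. For INR, $\limsup\eta\le a-b$, and some such choice of rates gives $\eta\to a-b$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:limit}.
\end{IEEEproof}

\section{Conclusions and Future Directions}\label{sec:end}

We have derived the coding theorem for secure HARQ from the ordering of the channels and the mean of one functional of the code. Because the set of rounded gains is fixed before the block length grows, no rate of convergence is needed. This is why finite input power is the only assumption.

The argument has two limitations. It gives no explicit block length for a general input distribution. It also relies on the channels in each block being totally ordered, which fails with multiple antennas. It would be useful to have an equally short proof in that setting.

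\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Write $A=MR_0$ and $B=M(R_0-R_s)$, and fix $0<\delta\le\min\{1,B/3\}$. We begin by rounding the gains.

\begin{lemmaA1}
There is a finite set $\Gc\subset[0,\infty]^M$, on which $J$ is finite, with the following properties.
\begin{enumerate}
\item If $J(\hv)\ge A$, then some $\sv\in\Gc$ has $\sv\le\hv$ and $J(\sv)\ge A-\delta$.
\item If $J(\gv)\le B$, then some $\sv\in\Gc$ has $\sv\ge\gv$ and $J(\sv)\le B+\delta$.
\end{enumerate}
\end{lemmaA1}

\subsection{Proof of Lemma A.1}
\begin{IEEEproof}
By continuity, finitely many points, including $0$ and $\infty$, cut $[0,\infty]$ into intervals on each of which $\min\{J,A+2\}$ rises by at most $\delta/M$. Let $\Gc$ consist of the vectors of such points that have finite $J$. Rounding each $h_i$ down gives
$J(\sv)\ge\sum_i\min\{J(h_i),A+2\}-\delta\ge A-\delta$.
Rounding each $g_i$ up raises $J(g_i)$ by at most $\delta/M$, because $J(g_i)\le A$ keeps it below the cap.
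\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Code Selection}
Draw a code $C$ with $K$ bins of $L$ words each, where
\[
K=2^{\lceil N(A-B)\rceil},\qquad L=2^{\lceil N(B-3\delta)\rceil},
\]
and all symbols are i.i.d.\ with law $p$. Let $\Xv=\xv(W,V)$ be the transmitted word. For $\sv\in\Gc$, let $\Yv_\sv$ be its observation at gains $\sv$, and let $Q_\sv$ be the law of $\Yv_\sv$ averaged over $C$. Since $J(\sv)<\infty$, the output for almost every input $\xv$ has a density $r_\sv(\xv,\cdot)$ with respect to $Q_\sv$. This density is a product of single-letter densities. Define
\[
\imath_\sv=\log r_\sv(\Xv,\Yv_\sv),\qquad
S_\sv=\sum_{v\ne V}r_\sv(\xv(W,v),\Yv_\sv),\qquad
T_\sv=\sum_{w\ne W}\sum_v r_\sv(\xv(w,v),\Yv_\sv),
\]
and
\begin{equation}\label{eq:phi}
\Phi(C)=\sum_{\sv\in\Gc}\E\left[\,\bigl|\imath_\sv-NJ(\sv)\bigr|+\frac{S_\sv}{L}+\frac{T_\sv}{KL}\ \middle|\ C\right].
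\end{equation}

Now average over $C$. Block $i$ contributes to $\imath_\sv$ a sum of $N$ i.i.d.\ terms with finite mean $J(s_i)$. The law of large numbers in $L^1$ therefore gives $\E|\imath_\sv-NJ(\sv)|=o(N)$. A word that was not sent is independent of $\Yv_\sv$, so each term of $S_\sv$ and $T_\sv$ has mean $\iint r_\sv\,dQ_\sv\,dp^{MN}=1$. The last two terms of \eqref{eq:phi} thus have mean at most one each. As $\Gc$ does not depend on $N$, we get $\E\Phi(C)=o(N)$.

Fix a code whose value $\Phi$ is at most this mean, so that
\[
\Phi=o(N).
\]
All probabilities and expectations below refer to this code.

\subsubsection{Error Analysis}
Let $\sv\in\Gc$ have $J(\sv)\ge A-\delta$. Decode to the bin of a word that maximizes $r_\sv(\cdot,\Yv_\sv)$. An error implies $T_\sv\ge2^{\imath_\sv}$. Comparing $\imath_\sv$ with $N(A-2\delta)$, we see that an error implies
\[
\bigl|\imath_\sv-NJ(\sv)\bigr|>N\delta\qquad\text{or}\qquad
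T_\sv\ge2^{N(A-2\delta)}\ge\tfrac14\,2^{N\delta}KL .
\]
Markov's inequality gives
\begin{equation}\label{eq:err}
P_e(\sv)\le\frac{\Phi}{N\delta}+\frac{4\Phi}{2^{N\delta}}\longrightarrow0 .
\end{equation}

\subsubsection{Equivocation Calculation}
Let $\sv\in\Gc$ have $J(\sv)\le B+\delta$. Given $W$, the output has density $L^{-1}\sum_v r_\sv(\xv(W,v),\cdot)$ with respect to $Q_\sv$. At the point $\Yv_\sv$ this density equals $(2^{\imath_\sv}+S_\sv)/L$. Its expected logarithm is $\Lambda(\sv)+D(P_{\Yv_\sv}\|Q_\sv)$, which is at least $\Lambda(\sv)$. Since $\log(x+y)\le(\log x)^++2y$ for $x,y\ge0$, we obtain
\begin{equation}\label{eq:leak}
\Lambda(\sv)\le\E\log\frac{2^{\imath_\sv}+S_\sv}{L}
\le\E(\imath_\sv-\log L)^++\frac{2\,\E S_\sv}{L}
\le4\delta N+2\Phi .
\end{equation}
The last step uses $NJ(\sv)-\log L\le4\delta N$.

\subsubsection{Completion of the Proof}
Combine \eqref{eq:err} and \eqref{eq:leak} with Lemma~A.1 and \eqref{eq:mono}. For all large $N$, the code has $P_e(\hv)\le\delta$ throughout \eqref{eq:bob} and $\Lambda(\gv)\le5\delta N$ throughout \eqref{eq:eve}.

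Its bins may be smaller than required, so list each word $2^{\lceil NB\rceil}/L$ times in its bin. This gives a code in $\Cc(R_0,R_s,MN)$ and does not change the law of $\Xv$ given $W$. Finally, choose increasing integers $N_k$ such that the construction with $\delta=1/k$ works for all $N\ge N_k$, and use it for $N_k\le N<N_{k+1}$. This yields the required sequence.\hfill$\blacksquare$

\section{Supplements to Theorem~\ref{thm:main}}\label{app:supp}

\subsection{Power Constraint}

Take $\delta<B/3$. After fixing $\Gc$, draw the symbols from the law of $\theta X$. Here $\theta=1$ if $\E X^2<\bar P$. Otherwise, choose $\theta\in(1-\delta,1)$ with $J(\theta^2\sv)\ge J(\sv)-\delta/2$ on $\Gc$, which is possible by continuity. With $J(\theta^2\sv)$ in place of $J(\sv)$ in \eqref{eq:phi}, the first term of \eqref{eq:err} doubles and \eqref{eq:leak} is unchanged.

By Markov's inequality, $\Phi\le\sqrt{N\,\E\Phi}=o(N)$ with probability tending to one. The average power of each block, given $C$, converges in $L^1$ to $\theta^2\E X^2<\bar P$. Some code therefore meets both requirements. If $\E X^4<\infty$, then $\E[x(t)^2\mid C]$ has variance $O(1/L)$. By Chebyshev's inequality, it exceeds $\bar P$ for some $t$ with probability $O(N/L)\to0$.

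\subsection{Zero Secrecy Gap}

Let $R_s=R_0$. Run Appendix~\ref{app:main} with $A=MR_0+3\delta$ and $B=3\delta$, without repeating any words. Then $L=1$, the code lies in $\Cc(R_0,R_0,MN)$, and the bounds hold for $J(\hv)\ge MR_0+3\delta$ and $J(\gv)\le3\delta$. Letting $\delta\to0$ as before covers every pair of $\Pc$ with strict inequality in \eqref{eq:bob}.

To see that equality can fail, let $M=1$, let $p$ be uniform on $\{\pm1\}$, and let $R_0=R_s=J(h)$ with $0<h<\infty$. Let $W$ be uniform. We use the argument of Verd\'u and Han \cite{VH}. For any code and any decoding regions $D_w$, with $\gamma=NJ(h)-N^{1/4}$,
\[
1-P_e(h)\le\Pr\{\imath_h>\gamma\}+\frac{2^\gamma}{K}\sum_wQ_h(D_w)
\le\Pr\{\imath_h>\gamma\}+2^{-N^{1/4}}.
\]
By symmetry, the law of $\imath_h$ does not depend on the transmitted word. It is that of a sum of $N$ i.i.d.\ terms with mean $J(h)$ and finite positive variance. The central limit theorem gives $\liminf P_e(h)\ge1/2$.

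\section{Proof of Theorem~\ref{thm:limit}}\label{app:limit}

Again write $A=MR_0$ and $B=M(R_0-R_s)$, so that $A\ge MR_s\to\infty$. In both protocols, $\tau$ is the first time a sum $\Sigma_m$ of i.i.d.\ nonnegative terms, of mean $\mu$, reaches a level $\ell$. Since $\Mc$ is a bounded stopping time, Wald's identity gives $\mu\,\E\Mc=\E\Sigma_{\Mc}\ge\ell(1-P_{\rm co})$. Hence
\begin{equation}\label{eq:wald}
\eta\le\mu(A-B)/\ell .
\end{equation}

\subsection{INR Protocol}

Here $\mu=a$ and $\ell=A$. For the upper bound, it suffices to treat subsequences along which $A/M\to\rho\in[0,\infty]$.

Suppose that $\rho>a$. Since $\Sigma_M/M\to a$ in $L^1$, we have $P_{\rm co}\to1$ and
\[
A(1-P_{\rm co})\le\E\bigl[\Sigma_M\mathbf 1\{\Sigma_M\ge A\}\bigr]=o(M).
\]
As $\E\Mc\ge MP_{\rm co}$, it follows that $\eta\to0$.

Suppose that $\rho\le a$. The strong law gives $\tau/A\to1/a$, and hence $\Mc/A\to1/a$, almost surely. The eavesdropper's total at time $\Mc$, divided by $A$, therefore tends to $b/a$. Now $P_{\rm so}\le\xi_s<1$ forces $\liminf B/A\ge b/a$, and \eqref{eq:wald} gives $\limsup\eta\le a-b$.

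For achievability, take $R_0=a/2$ and $B=(b/a+\epsilon)A$ with $0<\epsilon<1-b/a$. The same limits show that both outage probabilities vanish, and bounded convergence gives $\E\Mc/A\to1/a$. Thus $\eta\to a-b-a\epsilon$. Let $\epsilon\to0$ sufficiently slowly.

\subsection{RTD Protocol}

Here $\mu=\E\lambda_1$ and $\ell=2^{2A}-1$. By \eqref{eq:wald}, $\eta\le A\,\E\lambda_1/(2^{2A}-1)\to0$.\hfill$\blacksquare$

\end{document}
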